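\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\reg}[1]{#1_{\mathrm{reg}}}
\newcommand{\tang}[2]{\mathrm{T}_{#1}{#2}}
\newcommand{\crit}{\mathrm{Crit}}
\newcommand{\Ram}{\mathrm{Ram}}
\newcommand{\EDD}{\mathrm{EDD}}
\newcommand{\gEDD}{\mathrm{gEDD}}
\DeclareMathOperator{\cl}{cl}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}

\title{Degenerate Metrics on Arbitrary Varieties:\\ A Short Proof by Varying the Projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Marchetti, Connelly, Breiding, and Kohn described the critical points of a generic degenerate quadratic form on an algebraic variety in terms of the projection along its kernel. We give a short proof of their theorem. One argument covers both the mildly and the significantly degenerate regime, and it relies only on textbook facts about generic fibers of morphisms. The key step is to differentiate with respect to the projection. The proof also removes the generality assumption on the variety that was used to reduce the problem to the branch locus.
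\end{abstract}

\section{Introduction}

Fitting a polynomial model by least squares leads to minimizing a quadratic function $Q(x-u)$ over an algebraic variety $X$. For nondegenerate $Q$ and generic\footnote{A property holds for a \emph{generic} point of an irreducible variety if it holds on a non-empty Zariski open subset.} $u$, the number of complex critical points is the \emph{Euclidean distance degree} (EDD) of Draisma, Horobe\c{t}, Ottaviani, Sturmfels, and Thomas~\cite{dhost}. When data are scarce, as in overparametrized learning, $Q$ acquires a kernel. Marchetti, Connelly, Breiding, and Kohn~\cite{mcbk} showed that the critical points are then still governed by an EDD, which appears after projecting along that kernel. The purpose of this note is to give a simpler proof of their result. We begin with a small instance.

\begin{exmp}\label{ex:neuron}
A single neuron with two inputs and quadratic activation computes
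\[
t\mapsto c\,(w_1t_1+w_2t_2)^2=x_1t_1^2+2x_2t_1t_2+x_3t_2^2 .
\]
These functions form the cone $X=\{x_1x_3=x_2^2\}$. Training on the inputs $(1,0)$ and $(0,1)$, with non-zero labels $u_1$ and $u_3$, gives the loss $(x_1-u_1)^2+(x_3-u_3)^2$, which does not involve $x_2$. A point $x\neq0$ of $X$ is critical when $(x_1-u_1,\,0,\,x_3-u_3)$ is a multiple of the normal vector $(x_3,-2x_2,x_1)$. There are four solutions:
\[
(u_1,\pm\sqrt{u_1u_3},u_3),\qquad (u_1,0,0),\qquad (0,0,u_3).
\]
The first two fit the data exactly. The other two lie where the projection $x\mapsto(x_1,x_3)$ of the cone ramifies. Its branch locus is the union of the two coordinate axes, and the two points map to the feet of the perpendiculars from $(u_1,u_3)$ to these axes. \hfill$\diamondsuit$
\end{exmp}

\subsection{Overview of the Result and Its Proof}

Let $X\subseteq\RR^n$ be an irreducible variety of dimension $d$, and let $Q$ be a quadratic form whose kernel $K$ has dimension $k$. Write $\pi\colon\RR^n\to K^\perp$ for the orthogonal projection, and $\pi(Q)$ for the nondegenerate form that $Q$ induces on $K^\perp$. The \emph{ramification locus} is the Zariski closure of the set of smooth points of $X$ at which $\pi|_X$ is not a submersion. The \emph{branch locus} $B$ is the closure of its image. These loci, and all critical points, are taken over $\CC$.

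\begin{thm}[Main Result]\label{thm:main}
Let $K$ be generic, let $Q$ be any quadratic form with kernel $K$, and let $u$ be generic. The critical points of $Q(x-u)$ on the smooth locus $\reg X$ are as follows.

\smallskip\noindent
\textbf{Case 1:} $k<n-d$. They are finite in number, and $\pi$ maps them bijectively to the critical points of $\pi(Q)(y-\pi(u))$ on the smooth locus of the closure $Y$ of $\pi(X)$.

\smallskip\noindent
\textbf{Case 2:} $k\geq n-d$. They form two disjoint sets:
\begin{enumerate}[nosep]
\item the zero-loss solutions $(K+u)\cap\reg X$;
\item a finite subset of the ramification locus, which $\pi$ maps bijectively to the critical points of $\pi(Q)(y-\pi(u))$ on the smooth locus of $B$.
\end{enumerate}

\smallskip\noindent
If $Q$ is generic among the forms with a $k$-dimensional kernel, then the finite set is counted by the generic EDD of $Y$ in Case 1, and by the generic EDD of $B$ in Case 2.
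\end{thm}

This contains \cite[Theorem 1.2]{mcbk} and its formal versions \cite[Theorems 3.4 and 3.7]{mcbk}. There, the bijection and the count in Case 2 are established for sufficiently general $X$, meaning that $X$ is smooth and that its projective closure is transverse to the hyperplane at infinity and has a hypersurface as its dual. We need none of these conditions. The cone in Example~\ref{ex:neuron}, for instance, violates the first and the third.

The proof in \cite{mcbk} stratifies $X$ by the dimension of $\tang xX\cap K$, and measures the strata using the Gauss map, Schubert varieties, and Kleiman's transversality theorem. It then treats the two cases separately. Case 1 uses that a generic projection is birational onto its image. Case 2 uses that the ramification locus is birational to the branch locus, which is deduced from Bertini's theorem, projective biduality, and the linearity of the generic fibers of Gauss maps.

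Our proof uses none of these tools. We record each critical point $x$ together with the gradient $\lambda$ of the projected loss. Differentiating one equation with respect to $\pi$ shows that $(x,\lambda)\mapsto(\pi(x),\lambda)$ is injective on the pairs with $\lambda\neq0$. A dimension count then identifies the image with the conormal bundle of the branch locus, up to a set that generic data avoid. Case 1 is simply the situation in which every point of $X$ is ramified.

The ingredients have classical origins. Lemma~\ref{lem:inj} is the two-point case of the fact that generic projections have normal crossings, due to Mather~\cite{mather}; see also~\cite{ichiki}. Recognizing a conormal variety by generic smoothness and a dimension count is a standard device in duality theory \cite{kleiman}, \cite[Chapter~1]{gkz}. The passage from conormal bundles to critical points is the ED correspondence of~\cite{dhost}. The closest recent work is by Liu and Zhang~\cite{lz}. Using biduality, they show that the branch locus of a generic projection of a projective variety is dual to a linear section of the dual variety, and that the ramification locus is birational to it. Proposition~\ref{prop:conormal} is an affine counterpart of their duality statement. Their center of projection is generic in projective space, whereas ours is confined to the hyperplane at infinity. None of these results is assumed below.

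\section{Background}

This section states the only facts that we import, and puts the problem in coordinates.

\subsection{Algebraic sets}

From now on, varieties are complex, quasi-projective, and possibly reducible. We write $\cl$ for the Zariski closure and set $\dim\emptyset=-\infty$. We replace $X$ by its closure in $\CC^n$; in fact, $X$ may be any irreducible closed subvariety of $\CC^n$.

\begin{fact}\label{fact}
Let $f\colon V\to W$ be a morphism of varieties, with $W$ irreducible.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item \emph{(Chevalley's theorem.)} The image $f(V)$ contains a dense open subset of its closure.
\item \emph{(Generic fibers.)} For generic $w\in W$, the fiber $f^{-1}(w)$ has dimension at most $\dim V-\dim W$. If $V$ is irreducible, each component of this fiber has exactly that dimension. If $\dim V=\dim W$, the cardinality of the fiber is the same for all generic $w$.
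\item \emph{(Generic smoothness.)} If $V$ is smooth, then for generic $w\in\reg W$ the differential $\tang pV\to\tang wW$ is surjective at every $p\in f^{-1}(w)$.
\end{enumerate}
\end{fact}

See \cite[Exercises II.3.19 and II.3.22, Corollary III.10.7]{hartshorne} and \cite[Proposition 7.16]{harris}. The generic fiber is allowed to be empty.

For a vector $\lambda$ and a subspace $T$ of $\CC^m$, we write $\lambda\perp T$ if $\lambda^\top t=0$ for all $t\in T$. The \emph{conormal bundle} of a closed subvariety $Z\subseteq\CC^m$ is
\[
N(Z):=\{(y,\lambda)\in\reg Z\times\CC^m\mid\lambda\perp\tang yZ\}.
\]
If $Z$ is irreducible, this is a vector bundle of rank $m-\dim Z$ over $\reg Z$, so it is irreducible of dimension~$m$. In general, $\cl N(Z)=\bigcup_i\cl N(Z_i)$, where the $Z_i$ are the irreducible components of $Z$.

\subsection{Quadratic optimization}\label{sec:quad}

Set $m:=n-k$. We assume $m\geq1$, since the theorem is trivial for $Q=0$. Let $\mathcal M$ be the space of complex $m\times n$ matrices, and $\mathcal G$ the set of invertible symmetric $m\times m$ matrices. Given any $A\in\mathcal M$ with kernel $K$, the forms with kernel $K$ are
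\[
Q=A^\top GA,\qquad G\in\mathcal G .
\]
Another choice of $A$ amounts to a linear change of coordinates on $\CC^m$, which affects none of our statements. For real $Q$, one choice of $(A,G)$ is $(\pi,\pi(Q))$, written in a basis of $K^\perp$.

By Fact~\ref{fact}(a), a statement proved for generic $A$ holds for generic $K$, and one proved for generic $(A,G)$ holds for generic $Q$ of rank $m$. Real parameters are Zariski dense in the complex ones, even if $G$ is required to be positive definite. So such statements also hold for generic real data, including positive semi-definite $Q$.

The gradient of $y\mapsto(y-v)^\top G(y-v)$ is $2G(y-v)$. With $v:=Au$, the critical point sets on $X$ and on a variety $Z\subseteq\CC^m$ are therefore
\begin{align}
\crit_{X,Q}(u)&=\{x\in\reg X\mid G(Ax-v)\perp A(\tang xX)\},\label{eq:critX}\\
\crit_{Z,G}(v)&=\{y\in\reg Z\mid G(y-v)\perp\tang yZ\}.\label{eq:critZ}
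\end{align}
The cardinality of \eqref{eq:critZ} for generic $v$ is $\EDD_G(Z)$. Its value for generic $G$ is the \emph{generic EDD}, written $\gEDD(Z)$. Finally, the ramification and branch loci are
\[
\Ram_A:=\cl\{x\in\reg X\mid A(\tang xX)\neq\CC^m\},\qquad B_A:=\cl A(\Ram_A).
\]

\section{Arbitrary Varieties}

We now prove Theorem~\ref{thm:main}. A smooth point $x$ satisfies $A(\tang xX)\neq\CC^m$ exactly when some non-zero $\lambda$ annihilates $A(\tang xX)$. We keep this witness, and work with
\[
C_A:=\{(x,\lambda)\in\reg X\times(\CC^m\setminus\{0\})\mid\lambda\perp A(\tang xX)\}
\]
and the map
\[
\phi\colon C_A\to\CC^m\times\CC^m,\qquad (x,\lambda)\mapsto(Ax,\lambda).
\]
Let $C_1,\dots,C_r$ be the irreducible components of $C_A$, where $r=0$ is allowed. Set $B_i:=\cl\{Ax\mid(x,\lambda)\in C_i\}$, so that $B_A=B_1\cup\dots\cup B_r$.

\subsection{Varying the projection}

We need two lemmata, and both come from letting $A$ move.

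\begin{lem}\label{lem:inj}
For generic $A$, the map $\phi$ is injective.
\end{lem}

\begin{proof}
The variety
\[
\mathcal D:=\{(A,x,x')\in\mathcal M\times\reg X\times\reg X\mid x\neq x',\ A(x-x')=0\}
\]
is a vector bundle of rank $mn-m$ over the pairs of distinct points of $\reg X$, so it is smooth. By Fact~\ref{fact}(c), for generic $A$, the differential of $\mathcal D\to\mathcal M$ is surjective at every point over $A$.

Suppose that $(x,\lambda),(x',\lambda)\in C_A$ satisfy $Ax=Ax'$ and $x\neq x'$. Then every $\dot A\in\mathcal M$ extends to a tangent vector $(\dot A,\dot x,\dot x')$ of $\mathcal D$ at $(A,x,x')$. Differentiating the equation of $\mathcal D$ gives
\[
\dot A(x-x')+A\dot x-A\dot x'=0,\qquad \dot x\in\tang xX,\quad\dot x'\in\tang{x'}X .
\]
The last two terms are annihilated by $\lambda$. Hence $\lambda^\top\dot A(x-x')=0$ for every matrix $\dot A$. This is impossible, since $\lambda$ and $x-x'$ are non-zero.
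\end{proof}

\begin{lem}\label{lem:dim}
For generic $A$, every $C_i$ has dimension $m$, and all $B_i$ have the same dimension.
\end{lem}

\begin{proof}
For $x\in\reg X$ and $\lambda\neq0$, the condition $\lambda\perp A(\tang xX)$ consists of $d$ independent linear equations in $A$. Thus
\[
\mathcal C:=\{(A,x,\lambda)\mid A\in\mathcal M,\ (x,\lambda)\in C_A\}
\]
is a vector bundle of rank $mn-d$ over $\reg X\times(\CC^m\setminus\{0\})$, and so it is irreducible of dimension $mn+m$. Its fiber over $A\in\mathcal M$ is $C_A$, so Fact~\ref{fact}(b) gives the first claim.

Now apply Fact~\ref{fact}(b) to $\psi(A,x,\lambda):=(A,Ax)$, viewed as a map from $\mathcal C$ to $\cl\psi(\mathcal C)$. We obtain an integer $e$ and a closed subset $\mathcal Z\subsetneq\mathcal C$ such that the fiber of $\psi$ through any point outside $\mathcal Z$ has pure dimension $e$. Since $\dim\mathcal Z<mn+m$, the fiber of $\mathcal Z$ over a generic $A$ has dimension less than $m$. Hence a generic point $p$ of $C_i$ lies neither in $\mathcal Z$ nor in another component $C_j$. The fibers through $p$ of $C_i\to B_i$ and of $\psi$ then coincide near $p$. Comparing their dimensions gives $m-\dim B_i=e$ for all $i$.
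\end{proof}

\begin{prop}\label{prop:conormal}
For generic $A$, we have $\cl\phi(C_A)=\cl N(B_A)$.
\end{prop}

\begin{proof}
Apply Fact~\ref{fact}(c) to the dominant map $\reg{(C_i)}\to B_i$, $(x,\lambda)\mapsto Ax$. For generic $(x,\lambda)\in C_i$, the point $Ax$ is smooth on $B_i$, and every tangent vector of $B_i$ there has the form $A\dot x$ with $\dot x\in\tang xX$. Such vectors are annihilated by $\lambda$, so $\phi(x,\lambda)\in N(B_i)$. Thus $\cl\phi(C_i)\subseteq\cl N(B_i)$. The left side has dimension $m$ by Lemmata~\ref{lem:inj} and~\ref{lem:dim}, and the right side is irreducible of dimension $m$, so the two are equal. The $B_i$ all have the same dimension, so they are precisely the irreducible components of $B_A$. Taking the union over $i$ finishes the proof.
\end{proof}

\subsection{Mildly and significantly degenerate quadrics}

The next statement does not distinguish between the two regimes.

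\begin{thm}\label{thm:bij}
Let $A\in\mathcal M$ be generic, let $G\in\mathcal G$ be arbitrary, and set $Q=A^\top GA$ and $K=\ker A$. For generic $u$, the space $K+u$ is disjoint from $\Ram_A$, and
\[
\crit_{X,Q}(u)=\big((K+u)\cap\reg X\big)\sqcup F,
\]
where $F$ is a finite subset of $\Ram_A$ that $A$ maps bijectively onto $\crit_{B_A,G}(Au)$.
\end{thm}

\begin{proof}
Since $A$ is surjective, $v=Au$ is generic in $\CC^m$. Fact~\ref{fact}(c), applied to $A\colon\reg X\to\CC^m$, shows that $B_A\neq\CC^m$. So $v\notin B_A$, and $K+u=A^{-1}(v)$ misses $\Ram_A$.

By \eqref{eq:critX}, every point of $(K+u)\cap\reg X$ is critical, and the remaining critical points form the set
\begin{equation}\label{eq:F}
F=\{x\mid(x,G(Ax-v))\in C_A\}\subseteq\Ram_A .
\end{equation}
Let $L_v:=\{(y,\lambda)\in\CC^m\times\CC^m\mid\lambda=G(y-v)\}$. By \eqref{eq:F} and Lemma~\ref{lem:inj}, and by \eqref{eq:critZ}, respectively, we have bijections
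\begin{align*}
F&\longrightarrow\phi(C_A)\cap L_v, & x&\mapsto(Ax,G(Ax-v)),\\
\crit_{B_A,G}(v)&\longrightarrow N(B_A)\cap L_v, & y&\mapsto(y,G(y-v)).
\end{align*}
It remains to see that the two targets are equal and finite. By Proposition~\ref{prop:conormal}, $\phi(C_A)$ and $N(B_A)$ have the same closure $\Lambda$, which has dimension at most $m$. Each contains a dense open subset of $\Lambda$, so they agree outside a closed set $\Delta$ of dimension less than $m$. Now $L_v$ is the fiber over $v$ of the map $(y,\lambda)\mapsto y-G^{-1}\lambda$ to $\CC^m$. By Fact~\ref{fact}(b), for generic $v$ it misses $\Delta$ and meets $\Lambda$ in a finite set.
\end{proof}

For $k\geq n-d$, this is Case 2 of Theorem~\ref{thm:main}. For $k<n-d$, we have $d<m$, so $A(\tang xX)\neq\CC^m$ at every smooth point. Then $\Ram_A=X$ and $B_A=Y$. In particular, $K+u$ misses $X$, all critical points lie in $F$, and we obtain Case 1.

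\subsection{Counting critical points}

Theorem~\ref{thm:bij} gives $|F|=\EDD_G(B_A)$. Since $B_A$ does not depend on $G$, this number is $\gEDD(B_A)$ when $G$ is chosen generically after $A$. To finish the proof of Theorem~\ref{thm:main}, we check that it is enough for the pair $(A,G)$ to be generic.

\begin{cor}\label{cor:count}
For generic $(A,G)$ and generic $u$, we have $|F|=\gEDD(B_A)$.
\end{cor}

\begin{proof}
By \eqref{eq:F}, the set $F$ is in bijection with the fiber over $(A,G,v)$ of
\begin{equation}\label{eq:family}
\mathcal C\times\mathcal G\to\mathcal M\times\mathcal G\times\CC^m,\qquad(A,x,\lambda,G)\mapsto(A,G,Ax-G^{-1}\lambda).
\end{equation}
Source and target have the same dimension. By Fact~\ref{fact}(b), $|F|$ equals a constant $\nu$ on a dense open subset $U$ of the target. For generic $A$, the slice of $U$ over $A$ is non-empty and open. Choosing first $G$ and then $v$ generically in this slice gives $\nu=\gEDD(B_A)$.
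\end{proof}

\begin{rem}
The families $\mathcal C$ and \eqref{eq:family} also confirm that our terminology agrees with that of~\cite{mcbk}.

First, for $d\geq m$, the ramification locus is described there both as above and as the closure of the set where $\dim A(\tang xX)$ is exactly $m-1$. The triples with $\dim A(\tang xX)<m-1$ form a proper closed subset of $\mathcal C$, because $A$ can be chosen to map $\tang xX$ onto $\lambda^\perp$. Adding this subset to $\mathcal Z$ in the proof of Lemma~\ref{lem:dim} shows that the two descriptions agree for generic $A$.

Second, the loss at a point of $F$ is $\lambda^\top G^{-1}\lambda$. The zero set of this function is a proper closed subset of the irreducible variety $\mathcal C\times\mathcal G$, so it misses the generic fiber of \eqref{eq:family}. Hence, for generic $Q$ and $u$, the critical points of zero loss are exactly those in $K+u$, even over $\CC$.
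\end{rem}

\section{Case Studies}

Although $X$ is arbitrary in Theorem~\ref{thm:main}, the kernel cannot be. We give one example for each lemma, in which a special kernel makes that lemma fail and destroys the bijection. In both, $G$ is the identity matrix.

\begin{exmp}[A bitangent]
Let $X=\{x_1=(x_2^2-1)^2\}\subseteq\CC^2$ and $Ax=x_1$. For generic $u$, the set $F$ consists of the three ramification points $(1,0)$ and $(0,\pm1)$, whereas $B_A=\{0,1\}$ has two points. Here Lemma~\ref{lem:inj} fails, because the line $K$ is tangent to $X$ twice. \hfill$\diamondsuit$
\end{exmp}

\begin{exmp}[A contracted line]
Let $g(z)=z(z-1)^2$, let $X=\{x_2=g(x_1x_3)\}\subseteq\CC^3$, and let $Ax=(x_1,x_2)$. The ramification locus consists of the three curves on $X$ given by $x_1x_3=1$, by $x_1x_3=1/3$, and by $x_1=0$. The corresponding varieties $B_i$ are the line $y_2=0$, the line $y_2=4/27$, and the origin. So the second claim of Lemma~\ref{lem:dim} fails, and $B_3$ lies inside $B_1$. For generic $u$, each of the three curves carries one point of $F$, the one on the third being $(0,0,-u_1/u_2)$. The branch locus is a pair of lines and has only two critical points. \hfill$\diamondsuit$
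\end{exmp}

\section{Conclusion}

Both cases of the theorem of Marchetti, Connelly, Breiding, and Kohn follow from one fact that does not involve the metric: for a generic projection, $C_A$ maps injectively onto a dense subset of the closure of the conormal bundle of the branch locus. The metric and the data only select the affine space $L_v$ with which this variety is intersected. The argument applies to every irreducible variety, including the singular cones that arise from polynomial networks. We have not revisited the separate formula of \cite[Theorem 3.13]{mcbk}, which expresses $\gEDD(B_A)$ through polar degrees when $X$ is a cone.

\end{document}
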